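\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{caption}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{{et~al.}}

\begin{document}

\title{{\sc Sparse Hop Spanners for Ball Graphs\\ in Three Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ball graph in $\RR^d$ is the intersection graph of finitely many balls of
arbitrary radii. A \emph{$k$-hop spanner} of a graph is a spanning subgraph
in which the two ends of each original edge are at most $k$ hops apart.
The following hold for every $\eps>0$.

\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item Every $n$-vertex ball graph in $\RR^3$ has a $2$-hop spanner with
  $O(n^{1+\eps})$ edges. This improves the bound $O(n^{4/3+\eps})$ of Bhore,
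  Chan, Huang, Smorodinsky, and T\'oth (2025).

\item The bipartite intersection graph of $n$ red and $n$ blue balls in
  $\RR^3$ has a $3$-hop spanner with $O(n^{1+\eps})$ edges.

\item If this bipartite graph contains no $K_{t,t}$, then it has
  $O(t\,n^{1+\eps})$ edges.

\item Some $n$-vertex ball graphs in $\RR^4$ require $\Omega(n^{4/3})$ edges
  in every $2$-hop spanner. Thus near-linear $2$-hop spanners exist for all
  ball graphs in $\RR^d$ if and only if $d\leq 3$.
\end{enumerate}
No assumption is made on the radii or on the precision of the coordinates.
\end{abstract}

\section{Introduction} \label{sec:intro}

A spanning subgraph $G'$ of a graph $G$ is a \emph{$k$-hop spanner} if the two
ends of each edge of $G$ are joined in $G'$ by a path with at most $k$ edges.
Equivalently, passing from $G$ to $G'$ multiplies no distance by more than
$k$~\cite{PS89}. The \emph{size} of a spanner is its number of edges.
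The first value for which edges can be saved, $k=2$, is also the most
demanding. A complete bipartite graph has no $2$-hop spanner other than itself,
whereas every $n$-vertex graph has a $3$-hop spanner of size
$O(n^{3/2})$~\cite{ADDJS93}.

This paper is about $2$-hop spanners of \emph{ball graphs}, the intersection
graphs of balls in $\RR^d$. These graphs model wireless networks whose nodes
have different ranges, and a $2$-hop spanner replaces each direct link by a
route with at most one relay.

In the plane the problem is well understood. Dumitrescu, Ghosh, and
T\'oth~\cite{DGT22} gave the first subquadratic bound, $O(n\log n)$, for unit
disks. Conroy and T\'oth~\cite{CT22} reduced it to $O(n)$, and showed that
disks of arbitrary radii may require $\Omega(n\log n/\log\log n)$ edges.
Chan and Huang~\cite{CH23} obtained $O(n\log n)$ for arbitrary disks.
Their proof uses the fact that the union of $n$ disks has linear complexity.

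In three dimensions the union of $n$ balls can have quadratic complexity, and
much less is known. Bhore~\etal~\cite{BCHST25} proved the upper bound
$O(n^{4/3+\eps})$. They also showed that $\Omega(n^{4/3})$ edges may be
necessary for congruent regular tetrahedra in $\RR^3$, and for unit balls in
$\RR^5$. Their work leaves open whether ball graphs in $\RR^3$ and $\RR^4$ have
$2$-hop spanners of near-linear size. We answer this question in both
dimensions; see Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & Objects & Size of a $2$-hop spanner\\
\hline\hline
Dumitrescu, Ghosh, and T\'oth~\cite{DGT22} & unit disks & $O(n\log n)$\\ \hline
Conroy and T\'oth~\cite{CT22} & unit disks & $O(n)$\\ \hline
Conroy and T\'oth~\cite{CT22} & disks & $\Omega(n\log n/\log\log n)$\\ \hline
Chan and Huang~\cite{CH23} & disks & $O(n\log n)$\\ \hline
Bhore~\etal~\cite{BCHST25} & balls in $\RR^3$ & $O(n^{4/3+\eps})$\\ \hline
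Bhore~\etal~\cite{BCHST25} & balls in $\RR^4$, $\RR^5$ & $O(n^{7/5+\eps})$\\ \hline
Bhore~\etal~\cite{BCHST25} & unit balls in $\RR^5$ & $\Omega(n^{4/3})$\\ \hline
\emph{This paper} & balls in $\RR^3$ & $O(n^{1+\eps})$\\ \hline
\emph{This paper} & balls in $\RR^4$ & $\Omega(n^{4/3})$\\ \hline
\end{tabular}
\caption{Worst-case bounds for $2$-hop spanners of disk and ball graphs.}
\label{tab:summary}
\end{table}

\paragraph{Our results.} Let $\eps>0$ be fixed.
\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item Every $n$-vertex ball graph in $\RR^3$ has a $2$-hop spanner with
  $O(n^{1+\eps})$ edges (Theorem~\ref{thm:2hop} in Section~\ref{sec:spanners}).
  This is the main result. By the planar lower bound~\cite{CT22}, the factor
  $n^\eps$ cannot be replaced by a constant.

\item The bipartite intersection graph of two families of $n$ balls in $\RR^3$
  has a $3$-hop spanner with $O(n^{1+\eps})$ edges
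  (Theorem~\ref{thm:3hop} in Section~\ref{sec:spanners}).
  The previous bound was $O(n^{4/3+\eps})$~\cite{BCHST25}.

\item If such a bipartite graph contains no $K_{t,t}$, then it has
  $O(t\,n^{1+\eps})$ edges (Theorem~\ref{thm:zar} in
  Section~\ref{sec:spanners}). For fixed $t$, the bound $O(n^{4/3})$ follows
  from the work of Chan and Har-Peled~\cite{CHP23}.

\item There are $n$-vertex ball graphs in $\RR^4$ all of whose $2$-hop spanners
  have $\Omega(n^{4/3})$ edges (Theorem~\ref{thm:lb} in Section~\ref{sec:lb}).
\end{enumerate}
The three upper bounds come from one structural statement
(Theorem~\ref{thm:key} in Section~\ref{sec:key}): a sparse bipartite
intersection graph of balls in $\RR^3$ has no subgraph in which all small sets
expand well.

\paragraph{Related work.}
Hop spanners for unit disk graphs with a larger constant stretch were
constructed by Catusse, Chepoi, and Vax\`es~\cite{CCV10} and by
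Biniaz~\cite{Bin20}. If three hops are allowed, then $O(n\log n)$ edges suffice
for fat objects in any fixed dimension~\cite{CH23}. That construction needs
edges between objects of the same color, so it does not give~(ii).

Chan and Har-Peled~\cite{CHP23} studied $K_{t,t}$-free incidence graphs of $n$
points and $n$ halfspaces. For fixed $t$ they proved the bound $O(n)$ in
$\RR^3$, and $O(n^{4/3})$ in $\RR^4$ and $\RR^5$; the last bound is tight.
Hunter~\etal~\cite{HMST25} gave a superlinear lower bound in $\RR^4$.
The intersection relation between balls of arbitrary radii in $\RR^3$ lifts to
an incidence relation between points and halfspaces in $\RR^5$~\cite{BCHST25}.
An argument that uses only this lifting therefore cannot get below the exponent
$4/3$. Our proof uses two further properties of balls: the intersection
relation is invariant under the Lorentz group, and the quadratic form that
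defines it also detects when two balls of the same color are nested.

Several of our tools are standard. The representation of balls by points of
Minkowski space belongs to classical sphere geometry~\cite{Cec08}, and Lorentz
rescaling is familiar from harmonic analysis on the cone~\cite{Wol01}.
Passing to a subgraph that maximizes $|E|/|V|^{1+\eps}$ is a common device in
extremal graph theory. Lemma~\ref{lem:three} uses the symmetry argument behind
the sampling lemma for linear programming~\cite{Cla95,GW01}.
Building a $2$-hop spanner greedily from stars goes back to Kortsarz and
Peleg~\cite{KP94}. The reduction to bipartite graphs with a clique on one side
follows~\cite{DGT22,CH23,BCHST25}, and we carry it out with a separator in the
style of Smith and Wormald~\cite{SW98}.

\paragraph{Notation and terminology.}
Balls are closed and may have radius zero. Let $P$ be a family of \emph{red}
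balls and $H$ a family of \emph{blue} balls. We write
$G(P,H)\subseteq P\times H$ for the set of intersecting pairs, and regard it as
a bipartite graph. For $F\subseteq P\times H$, the sets of red and blue
endpoints of $F$ are $P(F)$ and $H(F)$. For $S\subseteq P\cup H$, the set of
pairs in $F$ with both endpoints in $S$ is $F[S]$. Constants in the
$O$-notation may depend on $\eps$.

\section{Sparse bipartite ball graphs do not expand} \label{sec:key}

This section is devoted to the following theorem.

\begin{theorem} \label{thm:key}
For every $\eps\in(0,1]$ there is a $\delta>0$ with the following property.
Let $P$ and $H$ be families of at most $n$ balls each in $\RR^3$, with
$|G(P,H)|\leq\delta n^2$. Then for every nonempty $E\subseteq G(P,H)$ there is
a set $S\subseteq P\cup H$ such that
\[ |E[S]|>2\,(|S|/n)^{1+\eps}\,|E|. \]
\end{theorem}

The proof is by contradiction and has two parts. First we find, in suitable
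coordinates, many red balls that are close to each other and that all have
neighbors in each of many widely separated directions
(Lemma~\ref{lem:classes}). Then we sort these red balls along a line and show
that, after a few edges are deleted, no blue ball has neighbors in three given
intervals (Lemma~\ref{lem:three}). Iterating this splits most of the edges
among small vertex sets.

\subsection{Large sets and thresholds} \label{ssec:large}

Fix $\eps$ and suppose that Theorem~\ref{thm:key} fails. For each $\nu\in\NN$
choose a counterexample $(n,P,H,E)$ with $\delta=1/\nu$. Thus $n\geq\sqrt\nu$,
and
\begin{equation} \label{eq:expand}
|E[S]|\leq 2\,(|S|/n)^{1+\eps}\,|E| \quad\text{for all } S\subseteq P\cup H.
\end{equation}

We fix a nonprincipal ultrafilter on $\NN$, take all limits along it, and
suppress the index $\nu$. Every set, point, and real parameter below is thus a
sequence indexed by $\nu$, and every statement is asserted for all $\nu$ in
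some member of the ultrafilter. Numbers that we call \emph{constants} do not
depend on $\nu$, and $o(1)$ denotes a quantity with limit $0$.

For $F\subseteq E$, let $\mu(F)=\lim |F|/|E|$. We say that $F$ is \emph{large}
if $\mu(F)>0$, and \emph{negligible} otherwise. A vertex set $A$ is
\emph{large} if $\lim|A|/n>0$, and \emph{small} otherwise. If a large set is
split into a constant number of parts, then one of the parts is large.

\begin{lemma} \label{lem:groups}
Let $r,t\geq1$ be constants, and let $A_1,\ldots,A_r$ be disjoint sets of
vertices of one color, each of size at most $\lceil n/r\rceil$.
Let $F\subseteq E$ consist of edges incident to these sets, and suppose that
each vertex of the other color has $F$-edges to at most $t$ of them.
Then $\mu(F)\leq 16\,t\,r^{-\eps}$.
\end{lemma}
\begin{proof}
For each $i$, split the $F$-neighbors of $A_i$ into batches of size
$\lceil n/r\rceil$, the last one possibly smaller. There are at most
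$r+tr\leq 2tr$ batches in all. By~\eqref{eq:expand}, the edges between $A_i$
and one batch have measure at most $2(2/r)^{1+\eps}\leq 8r^{-1-\eps}$.
\end{proof}

Taking $t=1$ and $r$ arbitrarily large, we see that \emph{the edges incident to
a small vertex set are negligible}. In particular, if $F$ is large, then so are
$P(F)$ and $H(F)$. The vertices of degree more than $n/\sqrt\nu$ in $G(P,H)$
form a small set, and all edge sets considered from now on avoid them. Hence
\emph{every vertex we consider has a small neighborhood in $G(P,H)$}.

A vertex set $A$ is \emph{rich in $F$} if, for some constant $\gamma>0$, each
vertex of $A$ is incident to at least $\gamma|E|/n$ edges of $F$. If $A$ is
large and rich in $F$, then the edges of $F$ incident to $A$ form a large set.
Conversely, if $F$ is large, then some large subset of $P(F)$ is rich in $F$.
Indeed, the red vertices of $F$-degree at least $\mu(F)|E|/(2n)$ are incident
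to a large set of edges.

\begin{lemma} \label{lem:threshold}
Let $f\colon P\to\RR$ and $g\colon H\to\RR$, and let $F$ be large. There exist
a number $\theta$ and a large set $F'\subseteq F$ such that either
$f\leq\theta$ on $P(F')$ and $g\geq\theta$ on $H(F')$, or $f\geq\theta$ on
$P(F')$ and $g\leq\theta$ on $H(F')$. If $f(p)\leq g(h)$ for all $(p,h)\in F$,
then the first alternative holds.
\end{lemma}
\begin{proof}
Choose a constant $r$ with $16r^{-\eps}<\mu(F)$. Sort $P$ by $f$ and cut it
into $r$ consecutive groups of size at most $\lceil n/r\rceil$. Choose
$\theta_0\leq\cdots\leq\theta_r$ so that $\theta_{i-1}\leq f\leq\theta_i$ on
group $i$. Each $h$ satisfies $\theta_{i-1}<g(h)<\theta_i$ for at most one $i$.
By Lemma~\ref{lem:groups}, the edges of $F$ that join a blue vertex to the
group with this index have measure less than $\mu(F)$. For every other edge
$(p,h)$, some $\theta_i$ lies weakly between $f(p)$ and $g(h)$. Classify these
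edges by $i$ and by the order of $f(p)$ and $g(h)$, and take a large class.
If $f(p)\leq g(h)$ on $F$ and the second alternative occurs, then all the
values equal $\theta$, so the first alternative holds as well.
\end{proof}

\subsection{Balls as points of Minkowski space} \label{ssec:frames}

Represent a red ball with center $x$ and radius $r$ by the point
$(x,-r)\in\RR^4$, and a blue one by $(x,r)$. Let
$\sigma(x)=x_1^2+x_2^2+x_3^2-x_4^2$, and write $\sigma(x,y)=\sigma(x-y)$.
A vector $x$ is \emph{future} if $\sigma(x)\leq0$ and $x_4\geq0$. The future
vectors form a convex cone, and a red ball $p$ meets a blue ball $h$ if and
only if $h-p$ is future. After slightly enlarging and then perturbing the
balls, we may assume that all points are distinct and that
\begin{equation} \label{eq:sign}
\sigma(p,h)<0 \text{ if $p$ and $h$ are adjacent in } G(P,H),\qquad
\sigma(p,h)>0 \text{ otherwise.}
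\end{equation}
Negating all points and exchanging the colors preserves the vectors $h-p$, so
the two colors play symmetric roles.

A \emph{frame} is a system of linear coordinates $(u,v,w_1,w_2)$ on $\RR^4$ in
which
\[ \sigma=w_1^2+w_2^2-uv \]
and $u,v\geq0$ on future vectors. An example is
$(x_4+x_3,\,x_4-x_3,\,x_1,\,x_2)$. Frames may depend on $\nu$. We use only
\emph{generic} frames, in which no two of our points agree in any coordinate.
An arbitrarily small perturbation makes any frame generic, and our estimates
leave room for it. The coordinates of a pair $(p,h)$ are those of $h-p$.
Every edge has $u,v>0$, and we define its \emph{slope} as
\[ \rho=\sqrt{v/u}. \]

Let $c$ be one of the four coordinates, and let $\beta\in(0,1/100]$ be a
constant. An edge set $F$ is \emph{red-thin in $c$} (with parameter $\beta$) if
\[ |c(p')-c(p'')|\leq\beta\,|c(h-p)|
   \quad\text{for all } p',p''\in P(F) \text{ and } (p,h)\in F. \]
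In this case the value of $c$ on any pair $(p',h)\in P(F)\times H(F)$, adjacent
or not, is $1\pm\beta$ times its value on any edge of $F$ at $h$. Up to this
factor, it depends on $h$ alone. \emph{Blue-thin} sets are defined
symmetrically. Both properties pass to subsets.

\begin{lemma} \label{lem:thin}
Let $F$ be large, and fix a frame, a coordinate $c$, and $\beta$.
\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item Some large subset of $F$ is red-thin or blue-thin in $c$.
\item If the values of $|c|$ on $F$ are within a constant factor of each other,
  then some large subset of $F$ is both red-thin and blue-thin in $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:threshold}, after passing to a large subset and
translating, $c(p)$ and $c(h)$ lie weakly on opposite sides of $0$. Hence
$|c(h-p)|=|c(p)|+|c(h)|$. Apply the lemma again, to the absolute values. By
symmetry we may assume that $|c(p)|\leq\theta\leq|c(h)|$ on a large subset.
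Cut $[-\theta,\theta]$ into a constant number of intervals of length at most
$\beta\theta$. The edges whose red endpoints lie in one of these intervals form
a red-thin set, and one such set is large.

(ii) Let $a$ be the minimum of $|c|$ on $F$. By (i) we may assume that $F$ is,
say, red-thin. Then the $c$-coordinates of its red endpoints, and hence also
those of its blue endpoints, lie in an interval of length $O(a)$. Cut this
interval into pieces of length at most $\beta a$, and classify the edges by the
piece containing the blue endpoint.
\end{proof}

The next lemma says that almost all edges are close to tangencies, in every
frame.

\begin{lemma} \label{lem:null}
For every frame and every constant $\kappa>0$, the edges with
$uv\geq(1+\kappa)(w_1^2+w_2^2)$ form a negligible set.
\end{lemma}
\begin{proof}
Suppose not. Classifying these edges by the approximate values of $w_1^2/uv$
and $w_2^2/uv$, we find a large set $F$ and constants $\kappa_1,\kappa_2>0$
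such that $\kappa_1+\kappa_2<1$ and $w_i^2\leq\kappa_i uv$ on $F$ for $i=1,2$.
Choose $\beta$ so that $e^{10\beta}(\kappa_1+\kappa_2)<1$. By
Lemma~\ref{lem:thin}(i), we may assume that $F$ is red-thin or blue-thin in
each of the four coordinates. Then $u,v>0$ on $P(F)\times H(F)$, and there are
functions $f_i,g_i$ such that
\[ \bigl|\ln(w_i^2/uv)-f_i(p)+g_i(h)\bigr|\leq5\beta
   \quad\text{for all } (p,h)\in P(F)\times H(F). \]
On the edges of $F$ we get $f_i(p)\leq g_i(h)+\ln\kappa_i+5\beta$. After two
applications of Lemma~\ref{lem:threshold}, we may assume that these
inequalities hold on all of $P(F)\times H(F)$. Every pair in this product then
satisfies $w_1^2+w_2^2\leq e^{10\beta}(\kappa_1+\kappa_2)uv<uv$, and so is
adjacent. This is impossible, since $H(F)$ is large and neighborhoods are small.
\end{proof}

From now on $\beta=1/100$. An edge set $F$ is \emph{red-aligned} if, for some
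$w\in\{w_1,w_2\}$, the set $F$ is red-thin in each of $u,v,w$, the sign of $w$
is constant on $F$, and
\[ uv/3\leq w^2\leq uv \quad\text{on } F. \]
\emph{Blue-aligned} sets are defined in the same way, with blue-thin in place
of red-thin.

\begin{lemma} \label{lem:aligned}
In every frame, every large edge set has a large subset that is red-aligned or
blue-aligned.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:null} with $\kappa=1/2$, almost every edge satisfies
$uv/3\leq w_i^2\leq uv$ for some $i$. Pass to a large subset on which $w=w_i$
and its sign are fixed, and which is red-thin or blue-thin in each of $u,v,w$.
If the same color occurs three times, we are done. Otherwise, by symmetry, the
set is blue-thin in one of these coordinates, say $c$, and red-thin in the
other two. Then $\ln|c|=f(p)+O(1)$ for some function $f$. Since
$2\ln|w|=\ln u+\ln v+O(1)$, we also have $\ln|c|=g(h)+O(1)$ for some function
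$g$. By Lemma~\ref{lem:threshold}, on a large subset a single number $\theta$
lies between $f(p)$ and $g(h)$, and so $\ln|c|=\theta+O(1)$ there. By
Lemma~\ref{lem:thin}(ii), a further large subset is red-thin in $c$.
\end{proof}

\subsection{Construction of direction classes} \label{ssec:classes}

Fix a frame and write $\mathbf w=(w_1,w_2)$. The \emph{direction} of an edge
$e$ is the point
\[ \xi(e)=\bigl(\mathbf w/u,\ \sqrt{-\sigma}/u\bigr) \]
of the upper halfspace $\RR^2\times(0,\infty)$. Its last coordinate is its
\emph{height}. Note that $|\xi(e)|=\rho(e)$. For $\omega\in\RR^2$, the
coordinates
\[ u,\qquad v-2\,\omega\cdot\mathbf w+|\omega|^2u,\qquad \mathbf w-u\omega \]
form another frame, which we call \emph{centered at $\omega$}. In this frame,
directions are translated by $-(\omega,0)$, and the slope of $e$ is
$|\xi(e)-(\omega,0)|$. A \emph{half-ball} is the part of a closed ball centered
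at a point $(\omega,0)$ that lies in the upper halfspace. Let $\Lambda=4000$,
and let $\Lambda B$ denote the half-ball $B$ scaled by $\Lambda$ about its
center.

\begin{lemma} \label{lem:step}
For every large $F$ there exist a half-ball $B$, a large set $F'\subseteq F$
with $\xi(F')\subseteq B$, and a color such that the endpoints of $F'$ of this
color form a set that is rich in $\{e\in F:\xi(e)\notin\Lambda B\}$. Moreover,
the radius of $B$ is at most that of any half-ball containing $\xi(F)$.
\end{lemma}
\begin{proof}
Let $\gamma=\mu(F)/4$, and repeatedly delete vertices of $F$-degree less than
$\gamma|E|/n$. At most $2\gamma|E|$ edges are lost, so we may assume that all
endpoints of $F$ have degree at least $\gamma|E|/n$. Let $\eta>0$ be a small
constant. Let $B$ be a half-ball of minimum radius $r$ that contains the
directions of at least $\eta|E|$ edges of $F$. The statement about the radius
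is then clear.

In the frame centered at the center of $B$, an edge whose direction lies in
$\Lambda B$ and has height at least $r/2$ satisfies
$uv\geq(1+\frac1{4\Lambda^2})|\mathbf w|^2$. Such edges are negligible by
Lemma~\ref{lem:null}. The rest of $\Lambda B$ is covered by $C$ half-balls of
radius less than $r$, where $C$ is an absolute constant. Hence the edges of $F$
with direction in $\Lambda B$ have measure at most $C\eta$.

Let $S$ be the set of vertices for which more than half of the incident
$F$-edges have direction in $\Lambda B$. Counting degrees gives
$\lim|S|/n\leq4C\eta/\gamma$. By~\eqref{eq:expand},
\[ \mu(E[S])\leq2(4C\eta/\gamma)^{1+\eps}\leq\eta/2 \]
if $\eta$ is small enough. So a large set of edges of $F$ have direction in $B$
and an endpoint outside $S$. Let $F'$ be a large subset in which this endpoint
always has the same color. Each such endpoint is incident to at least
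$\gamma|E|/(2n)$ edges of $F$ with direction outside $\Lambda B$.
\end{proof}

\begin{lemma} \label{lem:classes}
Let $k$ be a constant. Possibly after exchanging the colors, there exist a
frame, a large set $P^*\subseteq P$, an integer $D$ with $\lim Dn/|E|>0$, and
edge sets $F_1,\ldots,F_k\subseteq E$ with the following properties.
\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item For each $j$ we have $P(F_j)=P^*$, and every vertex of $P^*$ is incident
  to exactly $D$ edges of $F_j$.
\item Each $F_j$ is red-aligned, with $w=w_2$.
\item If $i<j$, then every slope in $F_i$ is more than $1000$ times every slope
  in $F_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find red-aligned sets that use the same coordinate $w$ and
satisfy (iii), together with a large set $P^*$ that is rich in each of them.
We then rename the coordinates and delete the surplus edges. Call an edge set
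\emph{narrow}, in a given frame, if its slopes lie in an interval of the form
$[a,2a]$. We distinguish two cases.

\medskip
\emph{Case 1: In some frame, some large set $F$ has no large narrow subset.}
By Lemma~\ref{lem:aligned} and the symmetry of the colors, we may assume that
$F$ is red-aligned. The slopes of the $F$-edges at a blue vertex $h$ then agree
up to a factor $1.03$; let $\rho(h)$ be one of them. Choose a constant $r$ with
$16kr^{-\eps}<\mu(F)/3$. Sort $H(F)$ by $\rho(h)$ and cut it into $r$
consecutive groups of size at most $\lceil n/r\rceil$. Delete the edges whose
slope is within a factor $2000$ of the largest value of $\rho(h)$ in some
group. They form a constant number of narrow sets, so they are negligible.
The slopes of the remaining edges at different groups differ by a factor of
more than $1000$.

Call a group \emph{heavy} for a red vertex $p$ if at least $\mu(F)|E|/(3rn)$
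remaining edges join $p$ to it. The edges from red vertices to groups that are
not heavy for them have measure at most $\mu(F)/3$. By Lemma~\ref{lem:groups},
the other edges at red vertices with fewer than $k$ heavy groups have measure
less than $\mu(F)/3$. Hence a large set of red vertices have at least $k$ heavy
groups each, and a large subset $P^*$ has $k$ heavy groups in common. The edges
at these $k$ groups are the required sets.

\medskip
\emph{Case 2: In every frame, every large set has a large narrow subset.}
Fix a frame to define directions, and apply Lemma~\ref{lem:step} $4k+2$ times,
each time to the set $F'$ produced by the previous application. Let
$B_1,B_2,\ldots$ be the resulting half-balls, with radii
$r_1\geq r_2\geq\cdots$. Let $A_i$ be the set of edges in the input of the
$i$th application whose directions lie outside $\Lambda B_i$. The half-balls
have a common point, so the center of the last one is within distance $2r_i$ of
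the center of $B_i$. Pass to the frame centered at the center of the last
half-ball. The slopes in $A_i$ exceed $(\Lambda-2)r_i$. For $j>i$, the
directions of $A_j$ lie in $B_i$, so its slopes are at most $3r_i$. Thus the
sets $A_i$ satisfy (iii).

The same color, say red, is produced by at least $2k+1$ of the applications.
Keep $2k+1$ of the corresponding sets $A_i$. The red endpoints of the last set
$F'$ form a large set $P^*$ that is rich in each of them.

We process these sets one at a time, shrinking $P^*$ as we go. To process
$A_i$, first restrict it to the edges incident to the current $P^*$; it remains
large. If it has a large red-aligned subset, replace $A_i$ by that subset.
Otherwise, call $i$ \emph{exceptional}, and replace $A_i$ by a large subset
that is blue-aligned and narrow. Such a subset exists by
Lemma~\ref{lem:aligned} and the assumption of Case~2. Finally, replace $P^*$ by
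a large subset that is rich in the new $A_i$.

We claim that at most one index is exceptional. Suppose that $i\neq j$ both
are, and fix $h_i\in H(A_i)$ and $h_j\in H(A_j)$. Let $c\in\{u,v\}$, and put
\[ a_i(p)=|c(h_i-p)|,\qquad a_j(p)=|c(h_j-p)|,\qquad \Delta=|c(h_i-h_j)|. \]
Since $A_i$ is blue-thin, $a_i(p)$ is $1\pm\beta$ times the value of $c$ on any
edge of $A_i$ at $p$. The function $a_i$ cannot stay within a constant factor
of one number on a large subset of $P^*$. Otherwise the same would hold for $c$
on a large subset of $A_i$, and then for all of $u,v,|w|$, because $A_i$ is
narrow and aligned. Lemma~\ref{lem:thin}(ii) would then give a large
red-aligned subset of $A_i$, although $i$ is exceptional. The same applies to
$a_j$.

Now $|a_i(p)-a_j(p)|\leq\Delta\leq a_i(p)+a_j(p)$. If
$\max(a_i(p),a_j(p))\leq2\Delta$, then this maximum lies in
$[\Delta/2,2\Delta]$, so such vertices $p$ form a small set. For all other
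$p\in P^*$, the numbers $a_i(p)$ and $a_j(p)$ are within a factor $2$. Hence
some $p\in P^*$ has this property for both $c=u$ and $c=v$. The slopes of its
edges in $A_i$ and in $A_j$ are then within a factor $3$, contrary to (iii).
This proves the claim.

At least $2k$ of the sets are therefore red-aligned, and $k$ of these use the
same coordinate $w$.
\end{proof}

\subsection{Blue balls with neighbors in three intervals} \label{ssec:three}

Take the frame and the sets given by Lemma~\ref{lem:classes}, for a value of
$k$ to be chosen later. The set $F^*=F_1\cup\cdots\cup F_k$ is large. Write
$s=w_1$ and $z=(u,v,w_2)$, and let $s_x$ and $z_x$ be their values at a point
$x$. Then $\sigma=s^2+\langle z,z\rangle$, where $\langle\cdot,\cdot\rangle$ is
the symmetric bilinear form on $\RR^3$ with $\langle z,z\rangle=w_2^2-uv$. Let
\[ C_j=\{z_h-z_m: h\in H(F_j),\ m\in P^*\}. \]
Each vector in $C_j$ agrees with an edge of $F_j$ in the coordinates $u,v,w_2$,
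up to factors $1\pm\beta$. Thus on $C_j$ we have $u,v>0$, the sign of $w_2$ is
constant, and $1/2\leq|w_2|/\sqrt{uv}\leq2$. Moreover, the values of
$\rho=\sqrt{v/u}$ on $C_i$ exceed $900$ times those on $C_j$ whenever $i<j$.
In particular the sets $C_j$ are disjoint, so all edges of $F^*$ at a given
blue vertex belong to the same $F_j$.

A linear form $\pi$ on $\RR^3$ is \emph{tame for $j$} if it has the same sign
(positive, negative, or zero) throughout $C_j$, and
\begin{equation} \label{eq:tame}
|\pi(z_m-z_{m'})|\leq\tfrac12|\pi(Z)|
\quad\text{for all } m,m'\in P^* \text{ and } Z\in C_j.
\end{equation}

\begin{lemma} \label{lem:tame}
Every linear form is tame for all but at most three indices $j$.
\end{lemma}
\begin{proof}
Let $\pi=\alpha_1u+\alpha_2w_2+\alpha_3v$ be nonzero. On $C_j$, the absolute
values of its three terms are $u$ times $|\alpha_1|$, $c\,|\alpha_2|\rho$, and
$|\alpha_3|\rho^2$, where $c\in[1/2,2]$. Call $\rho>0$ \emph{critical} if two
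of $|\alpha_1|,|\alpha_2|\rho,|\alpha_3|\rho^2$ are equal and nonzero. There
are at most three critical values. The intervals
$[\frac1{10}\min_{C_j}\rho,\ 10\max_{C_j}\rho]$ are pairwise disjoint. If the
$j$th interval contains no critical value, then throughout $C_j$ one fixed term
is at least five times each of the other two in absolute value. So $\pi$ has
constant sign on $C_j$, and the absolute values of its terms at $Z\in C_j$ sum
to at most $\frac73|\pi(Z)|$. By thinness, each coordinate of $z_m-z_{m'}$ is
at most $\beta/(1-\beta)$ times the corresponding coordinate of $Z$ in absolute
value. This gives~\eqref{eq:tame}.
\end{proof}

\begin{lemma} \label{lem:nested}
Only $o(n^2)$ pairs $q,m\in P^*$ satisfy $\sigma(q,m)\leq0$.
\end{lemma}
\begin{proof}
If $\sigma(q,m)\leq0$, then $q-m$ or $m-q$ is future. Choose $m\in P^*$ to
maximize the size of the set $A=\{q\in P^*: q-m\text{ is future}\}$. The future
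vectors form a convex cone, so every neighbor of a vertex of $A$ is a neighbor
of $m$. The neighborhood of $m$ is small, so the edges at $A$ are negligible.
Since $A$ is rich in $F_1$, it is small.
\end{proof}

\begin{lemma} \label{lem:three}
For every constant $\eta>0$ there is a constant $k$ for which the following
holds. Let $L,M,R\subseteq P^*$ be large sets such that $s_q<s_m<s_{q'}$ for
all $q\in L$, $m\in M$, and $q'\in R$. Then we can mark at most an
$\eta$-fraction of the edges of $F^*$ at $L\cup M\cup R$ so that no blue vertex
has unmarked $F^*$-edges to all three of $L$, $M$, and $R$.
\end{lemma}
\begin{proof}
For $m\in M$ and $q\in L\cup R$ with $\sigma(q,m)>0$, define a positive number
and a linear form on $\RR^3$ by
\[ c_{q,m}=\frac{\sigma(q,m)}{|s_q-s_m|},\qquad
   \varphi_{q,m}(Z)=\frac{2\langle z_q-z_m,Z\rangle}{|s_q-s_m|}. \]
For $q\in L$ and $q'\in R$, put
\[ \pi_{q,m,q'}=\frac{\varphi_{q,m}+\varphi_{q',m}}{c_{q,m}+c_{q',m}}. \]
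For every blue vertex $h$ we have
\[ \sigma(q,h)-\sigma(m,h)
   =\sigma(q,m)-2(s_q-s_m)(s_h-s_m)-2\langle z_q-z_m,z_h-z_m\rangle. \]
Divide this by $|s_q-s_m|$, and add the corresponding identity for $q'$. The
terms containing $s_h$ cancel, and we obtain
\[ \frac{\sigma(q,h)-\sigma(m,h)}{|s_q-s_m|}
  +\frac{\sigma(q',h)-\sigma(m,h)}{|s_{q'}-s_m|}
  =(c_{q,m}+c_{q',m})\bigl(1-\pi_{q,m,q'}(z_h-z_m)\bigr). \]
Together with~\eqref{eq:sign}, this gives two implications:
\begin{align}
\text{$h$ is adjacent to $m$, but to neither $q$ nor $q'$}
  &\ \Longrightarrow\ \pi_{q,m,q'}(z_h-z_m)<1, \label{eq:in}\\
\text{$h$ is adjacent to $q$ and $q'$, but not to $m$}
  &\ \Longrightarrow\ \pi_{q,m,q'}(z_h-z_m)>1. \label{eq:out}
\end{align}

Let $a$ and $r$ be constants. Choose, independently and uniformly, $r$
\emph{left samples} from $L$, $r$ \emph{right samples} from $R$, and $a$
\emph{middle samples} $m_1,\ldots,m_a$ from $M$. Call $m\in M$ \emph{proper} if
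$\sigma(p,m)>0$ for all left and right samples $p$. The \emph{sample forms} of
a proper $m$ are the $r^2$ forms $\pi_{p,m,p'}$, where $p$ is a left sample and
$p'$ is a right sample. Let $\lambda_m(Z)$ be their maximum at $Z$.

We next declare some pairs $(q,j)$, with $q\in L\cup M\cup R$ and
$1\leq j\leq k$, to be \emph{bad}. If some middle sample is not proper, then
all pairs are bad. We bound the probability of being bad for a uniformly random
$j$ and a uniformly random vertex of $L$, $M$, or $R$, chosen independently of
the samples. By Lemma~\ref{lem:nested}, with probability $1-o(1)$ we have
$\sigma>0$ for every pair consisting of a chosen vertex in $M$ and a chosen
vertex in $L\cup R$.

\medskip
\emph{Vertices of $L$ and $R$.}
Say that $q\in L$ \emph{violates $m$ at $Z$} if $\pi_{q,m,p'}(Z)>\lambda_m(Z)$
for some right sample $p'$. The pair $(q,j)$ is bad if, for some middle sample
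$m$, either $\sigma(q,m)\leq0$ or $q$ violates $m$ at some $Z\in C_j$. The
definitions for $R$ are symmetric.

Fix one vector $Z_j\in C_j$ for each $j$, in advance. Whether $q$ violates $m$
at $Z$ is determined by the signs at $Z$ of $r^3$ linear forms, namely the
differences between a form $\pi_{q,m,p'}$ and a sample form of $m$. By
Lemma~\ref{lem:tame}, for all but $3r^3$ indices $j$, a violation somewhere in
$C_j$ implies a violation at $Z_j$. The latter means that
$\max_{p'}\pi_{p,m,p'}(Z_j)$ is strictly larger for $p=q$ than for every left
sample $p$. Since $q$ and the left samples are independent and identically
distributed, this has probability at most $1/(r+1)$. Hence $(q,j)$ is bad with
probability at most
\begin{equation} \label{eq:side}
a\Bigl(\frac1{r+1}+\frac{3r^3}{k}\Bigr)+o(1).
\end{equation}

We record one consequence of the definition. If neither $q\in L$ nor $q'\in R$
violates $m$ at $Z$, then
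\begin{equation} \label{eq:dominate}
\pi_{q,m,q'}(Z)\leq\lambda_m(Z).
\end{equation}
Indeed, let $\psi(x)=\varphi_{x,m}(Z)-\lambda_m(Z)\,c_{x,m}$, and let the
samples $p,p'$ attain $\lambda_m(Z)$. Then $\psi(p)+\psi(p')=0$, while
$\psi(q)+\psi(p')\leq0$ and $\psi(p)+\psi(q')\leq0$. So
$\psi(q)+\psi(q')\leq0$, which is~\eqref{eq:dominate}.

\medskip
\emph{Vertices of $M$.}
For proper $m,m'\in M$, write $m\prec_j m'$ if some $h\in H(F_j)$ satisfies
\[ \lambda_m(z_h-z_m)<1<\lambda_{m'}(z_h-z_{m'}). \]
The pair $(m,j)$ is bad if $m$ is not proper, or if $m\prec_j m_i$ for all
$i=1,\ldots,a$.

We claim that, for given proper $m$ and $m'$, both $m\prec_j m'$ and
$m'\prec_j m$ hold for at most $6r^4$ indices $j$. Suppose that they hold, with
witnesses $h$ and $h'$, respectively. Then there are sample forms $\pi$ of $m$
and $\pi'$ of $m'$ such that
\[ \pi(z_h-z_m)<1<\pi'(z_h-z_{m'}),\qquad
   \pi'(z_{h'}-z_{m'})<1<\pi(z_{h'}-z_m). \]
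Let $\kappa=1+\pi'(z_{m'}-z_m)$, and assume that $\pi'$ is tame for $j$. Then
$\pi'$ is positive on $C_j$, so $0<\pi'(z_{h'}-z_{m'})<1$,
and~\eqref{eq:tame} gives $\kappa>0$. The vectors $Z=z_h-z_m$ and
$Z'=z_{h'}-z_m$ belong to $C_j$, and
\[ \pi'(Z)>\kappa>\kappa\pi(Z),\qquad \pi'(Z')<\kappa<\kappa\pi(Z'). \]
So $\pi'-\kappa\pi$ is not tame for $j$. There are at most $r^2+r^4\leq2r^4$
forms of the types $\pi'$ and $\pi'-\kappa\pi$, and this list does not depend
on $j$. The claim follows from Lemma~\ref{lem:tame}.

By the claim, for all but $6a^2r^4$ indices $j$, at most one of the $a+1$
vertices $m,m_1,\ldots,m_a$ precedes all the others under $\prec_j$. These
vertices are independent and identically distributed. Hence $(m,j)$ is bad with
probability at most
\begin{equation} \label{eq:middle}
\frac1{a+1}+\frac{6a^2r^4}{k}+o(1).
\end{equation}

\medskip
\emph{The marking.}
Choose $a$, then $r$, and then $k$, depending only on $\eta$, so
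that~\eqref{eq:side} and~\eqref{eq:middle} are both less than $\eta/2$. Fix
samples for which at most an $(\eta/2)$-fraction of the pairs are bad. For each
bad pair $(q,j)$, mark the $D$ edges of $F_j$ at $q$. Also mark every edge at
$L\cup M\cup R$ whose blue endpoint is adjacent to a sample; these edges are
negligible. Altogether, at most an $\eta$-fraction of the edges at
$L\cup M\cup R$ are marked.

Suppose that $h$ has unmarked edges to $q\in L$, $m\in M$, and $q'\in R$. All
three belong to the same $F_j$, and $h$ is adjacent to no sample.
By~\eqref{eq:in}, we have $\lambda_m(z_h-z_m)<1$. For each $i$, neither $q$ nor
$q'$ violates $m_i$ at $z_h-z_{m_i}\in C_j$. So~\eqref{eq:dominate}
and~\eqref{eq:out} give
\[ \lambda_{m_i}(z_h-z_{m_i})\geq\pi_{q,m_i,q'}(z_h-z_{m_i})>1. \]
Thus $m\prec_j m_i$ for all $i$. The pair $(m,j)$ is therefore bad, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
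Choose an integer $b$ with $b^{\eps/4}\geq4$, and let $\eta=\eps/(8b^3)$. Take
$k$ from Lemma~\ref{lem:three}, and then $P^*$ and $F^*$ from
Lemma~\ref{lem:classes}. Finally, choose a constant $\ell$ such that
$16\,b^{-\eps\ell/2}<\mu(F^*)/2$.

Sort $P^*$ by $s$, and cut it into $b^\ell$ consecutive groups whose sizes
differ by at most one. View the groups as the leaves of a complete $b$-ary tree
of depth $\ell$. Each node corresponds to a large subset of $P^*$. At each
internal node, apply Lemma~\ref{lem:three} to every triple of children, and say
that an edge is \emph{marked at the node} if one of these applications marks
it. At most an $(\eps/8)$-fraction of the $F^*$-edges at the node are marked
there. For each blue vertex, the edges that are not marked at the node lead to
at most two of its children.

On average, an edge of $F^*$ is marked at no more than $\eps\ell/8$ of the
nodes above its leaf. So the set $F$ of edges of $F^*$ that are marked at no
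more than $\eps\ell/4$ nodes satisfies $\mu(F)\geq\mu(F^*)/2$.

Fix a blue vertex $h$, and consider the path from the root to the leaf of an
$F$-edge at $h$. There are at most $2^\ell$ choices for the set of levels at
which the edge is marked. At each such level the path has at most $b$
continuations, and at every other level it has at most two. Hence $h$ has
$F$-edges to at most $4^\ell b^{\eps\ell/4}\leq b^{\eps\ell/2}$ leaves.
Lemma~\ref{lem:groups}, with $r=b^\ell$, gives
\[ \mu(F)\leq16\,b^{-\eps\ell/2}<\mu(F^*)/2. \]
This contradiction proves the theorem.
\end{proof}

\section{Construction of 2-hop spanners} \label{sec:spanners}

We now return to single finite families of balls, and assume without loss of
generality that $\eps\leq1$. We first treat the bipartite setting. A
\emph{hub} in $G(P,H)$ is a triple $(p,X,Y)$ such that $p\in X\subseteq P$,
$Y\subseteq H$, and $p$ meets every ball in $Y$. The hub \emph{covers} the
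pairs in $X\times Y$, and its \emph{cost} is $|X|+|Y|$.

\begin{lemma} \label{lem:hubs}
Let $P$ and $H$ be families of balls in $\RR^3$ with $|P|+|H|\leq N$. Then
$G(P,H)$ can be covered by hubs of total cost $O(N^{1+\eps})$.
\end{lemma}
\begin{proof}
Let $\alpha=\eps/2$, and let $\delta\leq1$ be the constant that
Theorem~\ref{thm:key} gives for $\alpha$. We add hubs in rounds. At the start
of a round, let $E\neq\emptyset$ be the set of edges not yet covered. Choose a
nonempty set $S\subseteq P\cup H$ that maximizes $|E[S]|/|S|^{1+\alpha}$, and
put $n=|S|$.

Start with $H'=H\cap S$. As long as some $p\in P\cap S$ has at least $\delta n$
neighbors in $H'$, let $Y$ be the set of these neighbors, add the hub
$(p,P\cap S,Y)$, and delete $Y$ from $H'$. At most $1/\delta$ hubs are added,
and their total cost is at most $2n/\delta$. At the end,
$|G(P\cap S,H')|\leq\delta n^2$.

These hubs cover more than half of $E[S]$. Otherwise, the set $E'$ of uncovered
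edges of $E[S]$ lies in $G(P\cap S,H')$ and has at least $|E[S]|/2$ elements.
Theorem~\ref{thm:key} then gives a set $S'$ with
\[ |E[S']|\geq|E'[S']|>2\,(|S'|/n)^{1+\alpha}|E'|
   \geq(|S'|/n)^{1+\alpha}|E[S]|, \]
contrary to the choice of $S$.

The choice of $S$ also gives
$|E[S]|\geq(n/N)^{1+\alpha}|E|\geq n|E|/N^{1+\alpha}$. So a round that covers
$x$ new edges costs at most $(4/\delta)N^{1+\alpha}\cdot x/|E|$. The sum of the
ratios $x/|E|$ over all rounds is at most
$1+\frac12+\cdots+\frac1{N^2}=O(\log N)$. The total cost is therefore
$O(N^{1+\alpha}\log N)=O(N^{1+\eps})$.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:2hop}
For every $\eps>0$, every $n$-vertex ball graph in $\RR^3$ has a $2$-hop
spanner with $O(n^{1+\eps})$ edges.
\end{theorem}
\begin{proof}
We first handle the edges incident to a clique $P$. Let $H$ consist of all the
other balls, and apply Lemma~\ref{lem:hubs}. For each hub $(p,X,Y)$, join $p$
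to all other members of $X\cup Y$. These pairs are edges of the ball graph,
because $P$ is a clique, and they connect every pair in $X\times Y$ in at most
two hops. Add a spanning star of $P$. The resulting graph has $O(n^{1+\eps})$
edges, and it connects the ends of every edge incident to $P$ in at most two
hops.

For the general case we use recursion. We may assume that the centers are
distinct and that $n$ exceeds a suitable constant. Let $C\geq1$ be a constant
such that a ball of radius $2$ can be covered by $C$ balls of radius $1/2$.
Choose a smallest ball that contains at least $n/(2C)$ centers; let $o$ be its
center and $r>0$ its radius. By minimality, fewer than $n/2$ centers are within
distance $2r$ of $o$.

Let $\gamma>0$ be a small constant, and call a ball \emph{tiny} if its radius
is at most $\gamma r$. A sphere centered at $o$ with radius uniformly
distributed in $[r,2r]$ meets a given tiny ball with probability at most
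$2\gamma$. Fix such a sphere $\Sigma$ that meets at most $2\gamma n$ tiny
balls. Every other ball that meets $\Sigma$ contains a ball of radius
$\gamma r$ within distance $4r$ of $o$. These balls are therefore pierced by
$O(\gamma^{-3})$ grid points, and they split into $O(\gamma^{-3})$ cliques.
Apply the construction above to each of these cliques.

Let $S_1$ consist of the balls strictly inside $\Sigma$ and the tiny balls that
meet $\Sigma$. Let $S_2$ consist of the balls strictly outside $\Sigma$ and the
same tiny balls. Every edge not yet handled has both ends in $S_1$ or both ends
in $S_2$, and we recurse on these two families. With
$\lambda=1-\frac1{2C}+2\gamma$, we have $|S_1|,|S_2|\leq\lambda n$ and
$|S_1|+|S_2|\leq(1+2\gamma)n$. Hence
\[ |S_1|^{1+\eps}+|S_2|^{1+\eps}\leq(1+2\gamma)\lambda^\eps\,n^{1+\eps}. \]
Choose $\gamma$ so that $(1+2\gamma)\lambda^\eps<1$. The costs of successive
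levels of the recursion are then bounded by a decreasing geometric series, with
sum $O(n^{1+\eps})$.
\end{proof}

\paragraph{Remark.}
The sparsest $2$-hop spanner of any graph can be approximated within a factor
$O(\log n)$ in polynomial time~\cite{KP94}. Thus a spanner with the size
guaranteed by Theorem~\ref{thm:2hop} can be computed in polynomial time from
the graph alone.

\medskip
In a bipartite graph no edge can be replaced by a path of two edges, so three
hops are the fewest that can help.

\begin{theorem} \label{thm:3hop}
For every $\eps>0$ and all families $P,H$ of at most $n$ balls each in $\RR^3$,
the graph $G(P,H)$ has a $3$-hop spanner with $O(n^{1+\eps})$ edges.
\end{theorem}
\begin{proof}
For each hub $(p,X,Y)$ given by Lemma~\ref{lem:hubs}, join $p$ to all of $Y$.
Also join each $x\in X$ that has a neighbor in $Y$ to one such neighbor $y_x$.
An edge $(x,y)\in X\times Y$ is then replaced by the walk $x,y_x,p,y$.
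\end{proof}

For the next theorem we use a result of Fox~\etal~\cite{FGLNP12}; see
also~\cite[Section~2]{HMST25}. For every $\delta>0$ and every bound on the
description complexity, there is a $c>0$ such that every semialgebraic
bipartite graph with $m$ vertices and at least $\delta m^2$ edges contains a
complete bipartite graph with at least $cm$ vertices on each side. The graphs
$G(P,H)$ are semialgebraic, being defined by one quadratic inequality.

\begin{theorem} \label{thm:zar}
For every $\eps>0$ and all families $P,H$ of at most $n$ balls each in $\RR^3$,
if $G(P,H)$ contains no $K_{t,t}$, then it has $O(t\,n^{1+\eps})$ edges.
\end{theorem}
\begin{proof}
Let $G=G(P,H)$ be nonempty. Choose a nonempty set $S$ that maximizes
$|G[S]|/|S|^{1+\eps}$, and put $m=|S|$. The conclusion of
Theorem~\ref{thm:key} fails for the families $P\cap S$ and $H\cap S$, with $m$
in place of $n$ and $E=G[S]$. Hence $|G[S]|>\delta m^2$, and the result quoted
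above gives $m<t/c$. Consequently,
$|G|\leq(2n/m)^{1+\eps}m^2=O(t\,n^{1+\eps})$.
\end{proof}

\section{A lower bound in four dimensions} \label{sec:lb}

Incidences between points and lines in the plane can be encoded by points and
halfspaces in $\RR^5$~\cite{Eri96,CHP23}, and this underlies the lower bound of
Bhore~\etal~\cite{BCHST25} for unit balls in $\RR^5$. When the radii may vary,
one dimension can be saved, because the Veronese surface used in the encoding
lies on a sphere.

\begin{theorem} \label{thm:lb}
For every sufficiently large $n$, there is an $n$-vertex ball graph in $\RR^4$
all of whose $2$-hop spanners have $\Omega(n^{4/3})$ edges.
\end{theorem}
\begin{proof}
Take at most $n/2$ points and at most $n/2$ lines in the plane with
$I=\Omega(n^{4/3})$ incidences~\cite{ST83}, where each line contains at least
one of the points. In homogeneous coordinates, represent the points by unit
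vectors $x\in\RR^3$ and the lines by unit vectors $y\in\RR^3$, so that
incidence means $x\cdot y=0$. Let $x_0$ represent one further point that lies
on none of the lines.

The symmetric $3\times3$ matrices of trace $1$ form a $5$-dimensional Euclidean
affine space under the Frobenius norm. Those of norm $1$ form a $4$-dimensional
sphere $\Sigma$ in this space, and $xx^\top\in\Sigma$ for every unit vector
$x$. For a line $y$, consider the cap
\[ K_y=\{A\in\Sigma: y^\top Ay\leq\gamma\}, \]
where $\gamma>0$ is smaller than all nonzero values of $(x\cdot y)^2$,
including those with $x=x_0$. Since $y^\top(xx^\top)y=(x\cdot y)^2$, the cap
$K_y$ contains $xx^\top$ if and only if $x$ lies on $y$, and no cap contains
$x_0x_0^\top$. Stereographic projection from $x_0x_0^\top$ maps the caps to
balls in $\RR^4$. Replace the images of the points $xx^\top$ by pairwise
disjoint balls, small enough to create no new intersections. Add isolated balls
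to bring the total to $n$.

Consider a $2$-hop spanner of this ball graph, and an incidence between a point
$x$ and a line $y$. The spanner contains either the edge $xy$, or a path
$x,y',y$, where $y'$ is another line through $x$. Charge the incidence to the
edge $xy$ in the first case, and to $y'y$ in the second. Two lines have at most
one common point, so no edge is charged more than twice. Hence the spanner has
at least $I/2$ edges.
\end{proof}

\section{Conclusions} \label{sec:conclusion}

Ball graphs in $\RR^3$ have $2$-hop spanners with $O(n^{1+\eps})$ edges for
every $\eps>0$, and three is the largest dimension in which this holds.
Our proof uses compactness and gives no explicit dependence on $\eps$. The best
lower bound that we know in $\RR^3$ is the planar one,
$\Omega(n\log n/\log\log n)$. Does every ball graph in $\RR^3$ have a $2$-hop
spanner with $n\log^{O(1)}n$ edges?

The spanners of Theorem~\ref{thm:2hop} can be found in polynomial time, but we
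have not given a near-linear construction. Can they be built from the list of
balls in $O(n^{1+\eps})$ time?

In $\RR^4$, the worst-case size of a $2$-hop spanner now lies between
$\Omega(n^{4/3})$ and $O(n^{7/5+\eps})$, and the correct exponent is unknown.
Finally, our argument depends on the quadratic form attached to Euclidean
balls. It would be interesting to determine for which other convex bodies in
$\RR^3$ the intersection graphs of homothets have $2$-hop spanners of
near-linear size.

\end{document}
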